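\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}

\title{\bf On the existence of block designs with given weak chromatic number: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The weak chromatic number of a balanced incomplete block design (BIBD) is the least number of
colours that can be assigned to its points without making a block monochromatic. Horsley and Pike
proved that, if $c \geq 2$, $k \geq 3$ and $(c,k) \neq (2,3)$, then there is a $(v,k,\lambda)$-BIBD
with weak chromatic number $c$ for every large $v$ that meets the usual divisibility conditions. In
this paper we give a short proof of their theorem. Apart from the classical cases $(c,k)=(3,3)$ and
$(c,k)=(2,4)$, all parameters are handled by one construction, based on one explicit family of
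coloured transversal designs.
\end{abstract}

\section{Introduction}

A \emph{balanced incomplete block design}, or $(v,k,\lambda)$-BIBD, consists of a set $V$ of $v$
points and a collection $\mathcal{B}$ of $k$-subsets of $V$, called blocks, such that any two points
lie together in exactly $\lambda$ blocks. We call $v$ its order, $k$ its block size and $\lambda$
its index, and we allow repeated blocks. Replacing `exactly' by `at most' gives the definition of a
\emph{partial} BIBD.

An assignment of one of $c$ colours to each point of a design is a \emph{weak $c$-colouring} if it
leaves no block monochromatic. The least $c$ for which there is such an assignment is the
\emph{chromatic number} of the design, and the design is then called \emph{$c$-chromatic}.

A positive integer $v$ is \emph{$(k,\lambda)$-admissible} if
\begin{itemize}
\item[(i)] $k-1$ divides $\lambda(v-1)$; and
\item[(ii)] $k(k-1)$ divides $\lambda v(v-1)$.
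\end{itemize}
These conditions depend only on the residue of $v$ modulo $k(k-1)$. They hold for the order of any
$(v,k,\lambda)$-BIBD, and by a theorem of Wilson \cite{Wi} every large enough admissible integer is
the order of such a design.

Early work on the chromatic numbers of BIBDs concerned small block sizes. No triple system on more
than four points is $2$-chromatic \cite{Ro}, while $3$-colourable ones exist for all admissible
orders \cite{CoRo}. The existence of $2$-chromatic BIBDs was settled for block size $4$ in
\cite{FrGrLiRo,HoLiPh1,HoLiPh2,RoCo}, and for block size $5$ and index $1$ by Ling \cite{Li}. For
index $1$ and arbitrary $c \geq 3$, asymptotic existence is due to de Brandes, Phelps and R\"odl
\cite{DePhRo} when $k=3$ and to Linek and Wantland \cite{LiWa} when $k=4$. Related results for group
divisible designs, including ones whose groups are equitably coloured, appear in \cite{BuEtAl}. The
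general problem for BIBDs was solved by Horsley and Pike, and our purpose is to give a simpler proof
of their result.

\begin{theorem}[\cite{HoPi}]\label{Main}
Let $c \geq 2$, $k \geq 3$ and $\lambda \geq 1$ be integers with $(c,k) \neq (2,3)$. Every
sufficiently large $(k,\lambda)$-admissible integer $v$ is the order of a $c$-chromatic
$(v,k,\lambda)$-BIBD.
\end{theorem}

The proof in \cite{HoPi}, which is the only one we know of, obtains coloured group divisible designs
from decompositions of edge-coloured digraphs. This involves long verifications of integrality and
positivity conditions. It also needs small designs and computer-found colourings for $k=4$, and a
separate construction for $k=3$. None of these is needed here. We decompose only uncoloured graphs,
and we introduce the colours afterwards by inflating with one of two prime weights. Since the
weights are coprime, they impose no extra divisibility conditions. We quote the cases $(c,k)=(3,3)$
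and $(c,k)=(2,4)$ from the earlier literature, using results on which \cite{HoPi} also relies.

Several ideas are taken from earlier work. Colouring a transversal design over $\Z_q$ by intervals
comes from \cite[Lemma 4.2]{HoPi}, which treats two colours and $k \geq 5$. Reaching a prescribed
congruence class by a product construction follows \cite[Lemmas 3.2 and 4.4]{HoPi}. Raising the
chromatic number in steps of at most one, by exchanging transversal designs, is the method used for
triple systems in \cite{DePhRo} and \cite[Section 6]{HoPi}.

In Section 2 we list the known results that we use and construct our transversal designs. In Section
3 we find, in each admissible congruence class, BIBDs that can be coloured with few colours in nearly
equal proportions. In Section 4 we pass from these examples to all large orders and prove Theorem
\ref{Main}.

\section{Preliminary definitions and results}

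A \emph{group divisible design}, or $(k,\lambda)$-GDD, is a set of points partitioned into
\emph{groups}, together with a collection of blocks of size $k$, such that two points lie together in
$\lambda$ blocks if they are in different groups and in no block otherwise. It has \emph{type} $g^r$
if it has $r$ groups, all of size $g$. Thus a $(v,k,\lambda)$-BIBD is a GDD of type $1^v$. A
\emph{transversal design} TD$(k,g)$ is a $(k,1)$-GDD of type $g^k$. To \emph{inflate} a GDD by $w$,
we replace its points $a$ by disjoint $w$-sets $Q_a$, and we replace each block $A$ by the blocks of
some TD$(k,w)$ with groups $Q_a$, $a \in A$. The result is a GDD of the same index whose groups are
$w$ times as large.

We write $\lambda K_n$ for the $\lambda$-fold complete graph on $n$ vertices, and $K_{r \times q}$
for the complete multipartite graph with $r$ parts of size $q$. For a family $\mathcal{H}$ of graphs,
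an \emph{$\mathcal{H}$-decomposition} of a graph is a partition of its edges into copies of members
of $\mathcal{H}$. Let $\alpha(\mathcal{H})$ be the greatest common divisor of the vertex degrees of
the members of $\mathcal{H}$, and let $\beta(\mathcal{H})=\gcd\{2|E(H)| : H \in \mathcal{H}\}$. The
following is Wilson's graph decomposition theorem \cite{Wi2} in its form for families, which is the
one-colour case of \cite[Corollary 13.3]{LaWi}.

\begin{theorem}[\cite{LaWi,Wi2}]\label{Wilson}
Let $\lambda$ be a positive integer and let $\mathcal{H}$ be a finite non-empty family of simple
graphs, each with at least one edge. Then $\lambda K_n$ has an $\mathcal{H}$-decomposition for all
sufficiently large $n$ such that $\alpha(\mathcal{H})$ divides $\lambda(n-1)$ and
$\beta(\mathcal{H})$ divides $\lambda n(n-1)$.
\end{theorem}

Taking $\mathcal{H}=\{K_k\}$ gives the existence of BIBDs of all large admissible orders. The theorem
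also shows that $K_n$ decomposes into copies of a given graph $H$ for all large
$n \equiv 1 \pmod{2|E(H)|}$. We need three more known results.

\begin{theorem}[\cite{ChErSt}]\label{CES}
For each $k \geq 3$ there is a positive integer $g_0$ such that a {\rm TD}$(k,g)$ exists whenever
$g \geq g_0$.
\end{theorem}

\begin{theorem}[\cite{ErHa,Lo}]\label{EH}
For all $k \geq 3$ and $c \geq 2$, some partial BIBD with block size $k$ and index $1$ has chromatic
number at least $c$.
\end{theorem}

\begin{theorem}\label{Classical}
If $(c,k) \in \{(3,3),(2,4)\}$ and $\lambda \geq 1$, then there is a $c$-chromatic
$(v,k,\lambda)$-BIBD for each $(k,\lambda)$-admissible $v \geq 5$.
\end{theorem}

For $(c,k)=(3,3)$ this is \cite[Theorem 18.4]{CoRo} together with \cite{Ro}, and for $(c,k)=(2,4)$
it is the combined result of \cite{FrGrLiRo,HoLiPh1,HoLiPh2,RoCo}.

For the rest of the paper we fix $k \geq 3$ and an integer $g_0$ as in Theorem \ref{CES}. By
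Dirichlet's theorem we may also fix primes $q_1$ and $q_2$ with $k \leq q_1<q_2$ and
$q_1 \equiv q_2 \equiv 11 \pmod{12}$. Let
\[
s=\begin{cases} 4 & \text{if $k=3$,}\\ 3 & \text{if $k=4$,}\\ 2 & \text{if $k \geq 5$,}\end{cases}
\qquad\text{and}\qquad \rho=\frac{1}{s}\Bigl(1+\frac{1}{q_2}\Bigr).
\]
Then $c \geq s$ in every case of Theorem \ref{Main} not covered by Theorem \ref{Classical}. A
\emph{coloured} set is one in which each point has a colour from $\{1,\ldots,s\}$. We call a coloured
set $W$ \emph{balanced} if no colour occurs in it more than $\rho|W|$ times. A disjoint union of
balanced sets is balanced.

The aim of this section is Lemma \ref{Inflate}, which says that any GDD can be inflated so as to be
weakly coloured with prescribed balanced groups. We begin with a single block.

\begin{lemma}\label{TD}
Let $q \in \{q_1,q_2\}$ and let $Q_1,\ldots,Q_k$ be disjoint coloured $q$-sets, in each of which
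every colour occurs at most $\frac{q+1}{s}$ times. Then there is a {\rm TD}$(k,q)$ with groups
$Q_1,\ldots,Q_k$ and no monochromatic block.
\end{lemma}

\begin{proof}[{\bf Proof}]
Let $n=\frac{q+1}{s}$ and $h=\frac{q-1}{2}$. These are integers and $h$ is odd. As $q=sn-1$, each
$Q_i$ has one \emph{short} colour, which occurs $n-1$ times, and its other colours occur $n$ times.

An \emph{interval} is a set of cyclically consecutive elements of $\Z_q$. Label $Q_1$ with $\Z_q$ so
that its colour classes are intervals, and let $I$ be the interval of its short colour. Since
$s \leq 3$ or $k=3$, at most two other colours occur as short colours of $Q_2,\ldots,Q_k$. We may
therefore arrange that the intervals of these colours are next to $I$. Now label each other $Q_i$
with $\Z_q$ so that it is coloured exactly as $Q_1$ is, with one exception: if its short colour
differs from that of $Q_1$, then the interval of that colour gives up to $I$ an end point adjacent to
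$I$. We use the same end point for all $Q_i$ with the same short colour. The labels then have the
following property.
\begin{itemize}
\item[$(*)$] For each colour and each $i$, the labels of that colour in $Q_1$ and in $Q_i$ lie in a
common interval of size $n$. If $s=2$, this interval can be chosen independently of $i$.
\end{itemize}

Let $t_1,\ldots,t_k$ be the first $k$ terms of $0,1,-1,2,-2,3,-3,\ldots$, and let
$\theta_1,\ldots,\theta_k$ be the first $k$ terms of $0,0,h,0,2h,0,0,\ldots$. For each
$(a,b) \in \Z_q^2$, take the block whose point in $Q_i$ has label $a+t_ib+\theta_i$. The $t_i$ are
distinct modulo the prime $q$, so these blocks form a TD$(k,q)$. Writing $b'=h-b$, the first
$\min\{k,5\}$ labels of a block are the corresponding terms of
\[
a,\quad a+b,\quad a+b',\quad a+2b,\quad a+2b'.
\]
Represent $b$ and $b'$ by integers between $-h$ and $h$. Since $b+b' \equiv h \pmod q$, we have
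$|b|+|b'| \geq h$. Suppose that the block is monochromatic. Then $|b|,|b'| \leq n-1$ by $(*)$, and we
obtain a contradiction by showing that $|b|+|b'|<h$.
\begin{itemize}
\item If $k=3$, then $|b|+|b'| \leq 2(n-1)=h-1$.
\item If $k=4$, then $(*)$ also gives $2b \equiv e \pmod q$ for an integer $e$ with $|e| \leq n-1$.
As $|2b-e| \leq 3(n-1)<q$, we have $2b=e$. Hence $|b|+|b'| \leq \frac{3}{2}(n-1)=h-\frac{1}{2}$.
\item If $k \geq 5$, then by $(*)$ we can translate the five labels simultaneously into
$\{0,\ldots,h\}$. Let $a$, $a+b$ and $a+2b$ become $x$, $y$ and $z$. Then $x-2y+z$ is a multiple of
$q$ of absolute value at most $2h$, so it is $0$. Thus $b=y-x=\frac{z-x}{2}$, and $|b|<\frac{h}{2}$
because $h$ is odd. In the same way $|b'|<\frac{h}{2}$. \qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{Inflate}
Let $q \in \{q_1,q_2\}$, let $G_1,\ldots,G_r$ be the groups of a $(k,\lambda)$-GDD, and let
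$W_1,\ldots,W_r$ be disjoint balanced sets with $|W_i|=q|G_i|$. Then the GDD can be inflated by $q$
so that its groups become $W_1,\ldots,W_r$ and no block is monochromatic.
\end{lemma}

\begin{proof}[{\bf Proof}]
List the points of $W_i$ one colour after another, and deal them cyclically into $q$-sets $Q_a$,
$a \in G_i$. Each colour occurs at most $\rho q|G_i| \leq \frac{q+1}{s}|G_i|$ times in $W_i$. Since
$\frac{q+1}{s}$ is an integer, each colour occurs at most $\frac{q+1}{s}$ times in each $Q_a$. Now
apply Lemma \ref{TD} to each block.
\end{proof}

\section{Examples of $s$-colourable BIBDs}

We call a weak $s$-colouring of a BIBD of order $v$ \emph{good} if no colour occurs more than
$\rho(v-1)$ times, and we call a BIBD with such a colouring \emph{good}. The point set of a good BIBD
is balanced, and it remains so when any one point is removed. In this section we find good BIBDs in
every admissible congruence class (see Lemma \ref{EachClass}). They all come from the following
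product construction. Note that the GDD in its hypothesis is not required to have any colouring.

\begin{lemma}\label{Product}
Let $\mathcal{D}$ be a weakly $s$-coloured BIBD with block size $k$ and index $\lambda$, whose point
set is the disjoint union of a balanced set $Y$ of size $g$ and a set $Z$ with $|Z| \leq 1$. Suppose
there is a $(k,\lambda)$-GDD of type $g^r$, where $r \geq 2$. Let $n$ be a sufficiently large integer
congruent to $1$ or $r$ modulo $r(r-1)$, and let $Y_1,\ldots,Y_n$ be disjoint copies of the coloured
set $Y$. Then there is a $(gn+|Z|,k,\lambda)$-BIBD on $Z \cup Y_1 \cup \cdots \cup Y_n$ which has no
monochromatic block and which contains a coloured copy of $\mathcal{D}$ on each $Z \cup Y_i$. If
$\mathcal{D}$ is good, then so is this BIBD.
\end{lemma}

\begin{proof}[{\bf Proof}]
Let $\mathcal{H}=\{K_{r \times q_1},K_{r \times q_2}\}$. The graph $K_{r \times q}$ is regular of
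degree $(r-1)q$ and has $\frac{1}{2}r(r-1)q^2$ edges. So $\alpha(\mathcal{H})=r-1$ and
$\beta(\mathcal{H})=r(r-1)$, and Theorem \ref{Wilson} gives an $\mathcal{H}$-decomposition of the
complete graph on $\{1,\ldots,n\}$.

Consider a copy of $K_{r \times q}$ in this decomposition, with parts $P_1,\ldots,P_r$. The sets
$W_j=\bigcup_{i \in P_j}Y_i$ are balanced and have size $qg$. Applying Lemma \ref{Inflate} to the GDD
of type $g^r$, we obtain a $(k,\lambda)$-GDD with groups $W_1,\ldots,W_r$ and no monochromatic block.
Taken over the whole decomposition, these GDDs cover each pair of points from different sets $Y_i$
exactly $\lambda$ times, and they cover no other pair. Adding a copy of $\mathcal{D}$ on each
$Z \cup Y_i$ gives the BIBD. If $\mathcal{D}$ is good, then each colour occurs at most
$\rho(g+|Z|-1)+(n-1)\rho g=\rho(gn+|Z|-1)$ times.
\end{proof}

\begin{lemma}\label{Seed}
There are good BIBDs with block size $k$ and index $1$ of arbitrarily large order.
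\end{lemma}

\begin{proof}[{\bf Proof}]
Let $\mathcal{D}$ be a single block if $k \geq 4$, and the $(9,3,1)$-BIBD if $k=3$. Its order is
congruent to $0$ or $1$ modulo $s$, so we can partition its points into sets $Y$ and $Z$ such that
$|Z| \leq 1$ and $s$ divides $g=|Y|$. Colour $\mathcal{D}$ weakly so that each colour occurs
$\frac{g}{s}$ times in $Y$. (For $k=3$, the colour classes are three pairs and a triple which contains
$Z$ and is not a block.) Then $Y$ is balanced.

By Theorem \ref{Wilson}, some $K_r$ with $r \geq 2$ decomposes into copies of $K_{k \times g_0}$.
Replacing each vertex by $g$ points and each copy by a TD$(k,gg_0)$ gives a $(k,1)$-GDD of type $g^r$.
Lemma \ref{Product} now yields weakly $s$-coloured BIBDs of arbitrarily large order $v$ in which each
colour occurs at most $\frac{v}{s}+1$ times. Since $\rho>\frac{1}{s}$, they are good once $v$ is
large.
\end{proof}

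\begin{lemma}\label{EachClass}
Let $m$ be a positive multiple of $k(k-1)$ and let $\ell$ be $(k,\lambda)$-admissible. Then there are
good $(u,k,\lambda)$-BIBDs for arbitrarily large $u \equiv \ell \pmod m$.
\end{lemma}

\begin{proof}[{\bf Proof}]
We first find a good BIBD of order congruent to $1$ modulo $m$. By Lemma \ref{Seed} there is a good
$(w(k-1)+1,k,1)$-BIBD for some integer $w \geq g_0$. Let $r$ be a multiple of $m$ large enough that an
$(r(k-1)+1,k,1)$-BIBD exists. Deleting a point of the latter design, and taking what remains of the
blocks through it as groups, gives a $(k,1)$-GDD of type $(k-1)^r$. Inflate this by $w$ to obtain type
$(w(k-1))^r$. Apply Lemma \ref{Product} to the good BIBD and this GDD, with $|Z|=1$ and a large
$n \equiv r \pmod{r(r-1)}$. We obtain a good BIBD of index $1$ and order $p=w(k-1)n+1$. Here
$p \geq g_0$, and $p \equiv 1 \pmod m$ because $r$ divides $n$. Repeating each block $\lambda$ times
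gives a good $(p,k,\lambda)$-BIBD.

Next choose $y \equiv \ell \pmod m$ with $y \geq k$ such that a $(y,k,\lambda)$-BIBD exists. Inflating
it by $p$ gives a $(k,\lambda)$-GDD of type $p^y$. By Lemma \ref{Product} with $Z=\emptyset$, there is
a good $(pn,k,\lambda)$-BIBD for all large $n \equiv y \pmod{my(y-1)}$, and for these $n$ we have
$pn \equiv \ell \pmod m$.
\end{proof}

\section{Asymptotic existence of $c$-chromatic BIBDs}

Lemma \ref{Product} can enlarge a good BIBD of order $u$ in two ways, one adding a multiple of $u$
points and the other a multiple of $u-1$ points. Because $u$ and $u-1$ are coprime, combining the two
will give every large order in a congruence class whose modulus does not depend on $u$. Our last
lemma supplies the uncoloured GDD along which we combine them.

\begin{lemma}\label{Frame}
Let $\mathcal{F} \neq \emptyset$ be the set of blocks of a partial BIBD with block size $k$ and index
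$1$, let $d=k(k-1)|\mathcal{F}|$, and let $u \geq 2$ and $j_0 \geq 1$ be integers. For each
sufficiently large multiple $x$ of $2d$, there is a $(k,1)$-GDD on $x$ points such that
\begin{itemize}
\item each group has size $dgj$ for some $g \in \{u-1,u\}$ and some integer $j \geq j_0$; and
\item its blocks include a copy of $\mathcal{F}$.
\end{itemize}
\end{lemma}

\begin{proof}[{\bf Proof}]
The pairs covered by $\mathcal{F}$ form a graph $\Gamma$ with $\frac{d}{2}$ edges. Let
\[
\mathcal{H}=\bigl\{K_{dgj+1} : g \in \{u-1,u\},\ j \in \{j_0,j_0+1,j_0+2\}\bigr\}.
\]
Increasing $j_0$ if necessary, we may assume by Theorem \ref{Wilson} that every member of
$\mathcal{H}$ decomposes into copies of $\Gamma$.

Since both $g$ and $j$ run over consecutive integers, $\alpha(\mathcal{H})=d$. Let $\gamma$ be $du$ or
$d(u-1)$. Then $\beta(\mathcal{H})$ divides $\gamma^2j^2+\gamma j$ for $j \in \{j_0,j_0+1,j_0+2\}$. So
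it divides the first difference $\gamma^2(2j_0+1)+\gamma$ and the second difference $2\gamma^2$, and
hence it divides $2\gamma$. As this holds for both values of $\gamma$, it follows that
$\beta(\mathcal{H})$ divides $2d$.

Thus $K_{x+1}$ has an $\mathcal{H}$-decomposition by Theorem \ref{Wilson}. Delete one vertex, and take
what remains of the cliques through it as groups. Decompose every other clique into copies of
$\Gamma$, and each of these into the blocks of a copy of $\mathcal{F}$. This gives a $(k,1)$-GDD with
the stated group sizes. For large $x$ it has more than one group, so at least one copy of
$\mathcal{F}$ occurs.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{Main}}]
By Theorem \ref{Classical} we may assume that $c \geq s$. Let $\mathcal{F}$ be the set of blocks of a
partial BIBD given by Theorem \ref{EH}, and put $d=k(k-1)|\mathcal{F}|$, $q=q_1$ and $m=2dq$. It is
enough to treat the large integers $v$ in one of the finitely many admissible congruence classes
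modulo $m$. By Lemma \ref{EachClass}, there is a good $(u,k,\lambda)$-BIBD $\mathcal{D}$ with $u$ in
this class and $u>g_0$. Let $U$ be its coloured point set. We first construct an $s$-colourable
$(v,k,\lambda)$-BIBD, and then alter it until it is $c$-chromatic.

For $g \in \{u-1,u\}$, taking $\lambda$ copies of each block of a TD$(k,g)$ gives a $(k,\lambda)$-GDD
of type $g^k$. So we can apply Lemma \ref{Product} to $\mathcal{D}$ with $r=k$, $|Z|=u-g$ and
$n=qdj+1$, for every large $j$. Identify $Z \cup Y_1$ with $U$ and put $W=Y_2 \cup \cdots \cup Y_n$.
We see that there is a positive integer $j_0$ with the following property.
\begin{itemize}
\item[$(\dagger)$] For all $g \in \{u-1,u\}$ and $j \geq j_0$, the coloured design $\mathcal{D}$
extends to a weakly $s$-coloured BIBD with block size $k$ and index $\lambda$ whose new points form a
balanced set $W$ of size $qdgj$.
\end{itemize}

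Now let $v \equiv u \pmod m$ be large. Then $x=\frac{v-u}{q}$ is a large multiple of $2d$. Take the GDD
on $x$ points given by Lemma \ref{Frame}, with groups $G_1,\ldots,G_t$, and repeat each of its blocks
$\lambda$ times. By $(\dagger)$ there are disjoint balanced sets $W_1,\ldots,W_t$ with $|W_i|=q|G_i|$
such that $\mathcal{D}$ extends to a weakly coloured BIBD on each $U \cup W_i$. By Lemma
\ref{Inflate}, we can inflate the GDD by $q$ so that its groups become $W_1,\ldots,W_t$ and no block is
monochromatic. The blocks of the inflated GDD, the blocks of $\mathcal{D}$ and the new blocks of the
$t$ extensions together form a $(v,k,\lambda)$-BIBD on $U \cup W_1 \cup \cdots \cup W_t$. Its chromatic
number is at most $s$, and hence at most $c$.

Identify $\mathcal{F}$ with a copy of it in the GDD before inflation. For each point $a$ of that GDD,
let $Q_a$ be the $q$-set which replaced it, and choose a point $z_a \in Q_a$. For each
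$F \in \mathcal{F}$, let $\mathcal{T}_F$ be one of the $\lambda$ transversal designs with groups $Q_a$,
$a \in F$, that were used in the inflation. A \emph{switch} interchanges two points of one group of one
$\mathcal{T}_F$ throughout the blocks of $\mathcal{T}_F$, and leaves all other blocks alone. It
replaces $\mathcal{T}_F$ by a transversal design with the same groups, so the result is again a
$(v,k,\lambda)$-BIBD.

A switch increases the chromatic number by at most $1$. Indeed, take any weak colouring of the old
design and give both interchanged points the same new colour. A block containing either point is not
monochromatic because $k \geq 3$, and every other block is an old block with its old colours.

Finally, at most $k$ switches in $\mathcal{T}_F$ turn a chosen block of $\mathcal{T}_F$ into
$\{z_a : a \in F\}$. Doing this for each $F \in \mathcal{F}$ in turn, we reach a design which contains a
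copy of $\mathcal{F}$, and which therefore has chromatic number at least $c$. Along this sequence of
$(v,k,\lambda)$-BIBDs the chromatic number starts at $c$ or less, ends at $c$ or more, and never rises
by more than $1$ in a step. So one of them is $c$-chromatic.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BuEtAl}
A.C. Burgess, P. Danziger, D. Donovan, T. Kemp, J.G. Lefevre, D.A. Pike and E.\c{S}. Yaz{\i}c{\i},
Colourings of uniform group divisible designs and maximum packings, arXiv:2510.05375 (2025).

\bibitem{ChErSt}
S. Chowla, P. Erd\H{o}s and E.G. Straus, On the maximal number of pairwise orthogonal Latin squares of
a given order, \emph{Canad. J. Math.} {\bf 12} (1960), 204--208.

\bibitem{CoRo}
C.J. Colbourn and A. Rosa, \emph{Triple Systems}, Clarendon Press, Oxford, 1999.

\bibitem{DePhRo}
M. de Brandes, K.T. Phelps and V. R\"odl, Coloring Steiner triple systems, \emph{SIAM J. Algebraic
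Discrete Methods} {\bf 3} (1982), 241--249.

\bibitem{ErHa}
P. Erd\H{o}s and A. Hajnal, On chromatic number of graphs and set-systems, \emph{Acta Math. Acad. Sci.
Hungar.} {\bf 17} (1966), 61--99.

\bibitem{FrGrLiRo}
F. Franek, T.S. Griggs, C.C. Lindner and A. Rosa, Completing the spectrum of $2$-chromatic $S(2,4,v)$,
\emph{Discrete Math.} {\bf 247} (2002), 225--228.

\bibitem{HoLiPh1}
D.G. Hoffman, C.C. Lindner and K.T. Phelps, Blocking sets in designs with block size $4$,
\emph{European J. Combin.} {\bf 11} (1990), 451--457.

\bibitem{HoLiPh2}
D.G. Hoffman, C.C. Lindner and K.T. Phelps, Blocking sets in designs with block size four II,
\emph{Discrete Math.} {\bf 89} (1991), 221--229.

\bibitem{HoPi}
D. Horsley and D.A. Pike, On balanced incomplete block designs with specified weak chromatic number,
\emph{J. Combin. Theory Ser. A} {\bf 123} (2014), 123--153; arXiv:1209.6111.

\bibitem{LaWi}
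E.R. Lamken and R.M. Wilson, Decompositions of edge-colored complete graphs, \emph{J. Combin. Theory
Ser. A} {\bf 89} (2000), 149--200.

\bibitem{LiWa}
V. Linek and E. Wantland, Coloring BIBDs with block size $4$, \emph{J. Combin. Des.} {\bf 6} (1998),
403--409.

\bibitem{Li}
A.C.H. Ling, On $2$-chromatic $(v,5,1)$-designs, \emph{J. Geom.} {\bf 66} (1999), 144--148.

\bibitem{Lo}
L. Lov\'asz, On chromatic number of finite set-systems, \emph{Acta Math. Acad. Sci. Hungar.} {\bf 19}
(1968), 59--67.

\bibitem{Ro}
A. Rosa, Steiner triple systems and their chromatic number, \emph{Acta Fac. Rerum Natur. Univ.
Comenian. Math.} {\bf 24} (1970), 159--174.

\bibitem{RoCo}
A. Rosa and C.J. Colbourn, Colorings of block designs, in \emph{Contemporary Design Theory} (J.H.
Dinitz and D.R. Stinson, eds.), Wiley, New York, 1992, 401--430.

\bibitem{Wi}
R.M. Wilson, An existence theory for pairwise balanced designs III: Proof of the existence
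conjectures, \emph{J. Combin. Theory Ser. A} {\bf 18} (1975), 71--79.

\bibitem{Wi2}
R.M. Wilson, Decompositions of complete graphs into subgraphs isomorphic to a given graph,
\emph{Congr. Numer.} {\bf 15} (1976), 647--659.

\end{thebibliography}

\end{document}
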